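# The Embedding Capacity of Information Flows Over Arbitrarily Many Hops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a packet flow be hidden, at a positive rate, in the traffic of an arbitrarily long sequence of relays? We answer this question when the nodes transmit according to independent renewal processes with interarrival time $X$ and rate $\lambda$, and each relay must forward within a delay $\Delta$. The answer is yes for some finite $\Delta$ if and only if $\int_0^\infty t^{1/3}\,\mathbb P(X>t)^{2/3}dt<\infty$, a condition strictly stronger than finite variance. When it fails, the $n$-hop embedding capacity $C_n^*$ tends to zero with $n$ for every $\Delta$. When it holds, $1-C_n^*\sim\kappa_n\gamma/(\lambda\Delta)$ for large $\lambda\Delta$, uniformly in $n$, where $\gamma$ is the dispersion index. The constants $\kappa_n$ are universal, start from $\kappa_1=1$, and stay below $3.85$. For Poisson traffic the capacity is bounded away from zero, over any number of hops, as soon as $\lambda\Delta\ge5.36$.

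## I. Introduction

Take $n+1$ nodes in a row, each transmitting at the epochs of its own point process. A packet can cross the row if it is assigned one transmission of every node, each at most $\Delta$ later than the previous one. What fraction of the transmissions can carry such packets? Does that fraction stay positive as the row gets longer?

For one hop and renewal traffic, this fraction is the embedding capacity studied by Marano, Matta, He and Tong [1], who list multi-hop flows among the problems left open. Their analysis rests on a scalar Markov chain. Over $n$ hops the state has $n$ coordinates, and one needs estimates that do not deteriorate with $n$. This paper provides them.

### A. Summary of Results

Let $C_n^*$ be the $n$-hop embedding capacity and $C_\infty^*=\lim_nC_n^*$. We show that renewal traffic falls into exactly two classes, according to the value of

$$J(X)=\int_0^\infty t^{1/3}\,\mathbb P(X>t)^{2/3}\,dt .$$

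If $J(X)=\infty$, then $C_\infty^*=0$ for every delay constraint. If $J(X)<\infty$, then

$$1-C_\infty^*\sim\frac{\kappa_\infty\,\gamma}{\lambda\Delta}\quad(\lambda\Delta\to\infty),\qquad 2\le\kappa_\infty<3.85,$$

where $\kappa_\infty$ does not depend on the traffic model. For one hop the same law holds with constant $1$. Thus, for loose delay constraints, an unlimited number of hops either destroys the flow or multiplies the fraction of unusable transmissions (chaff) by less than four.

### B. Relevance to Secure Networking

A flow embedded in independent schedules leaves their joint law unchanged, so no timing analysis can reveal it. A natural defense is to monitor more nodes of a suspected route, hoping that the rate which can be hidden along the whole route becomes negligible.

Our results say when this defense can work. With Poisson schedules and $\lambda\Delta=10$, more than 49% of all transmissions can carry a hidden flow, however many nodes are monitored. With schedules for which $J(X)=\infty$, long routes reduce the hidden rate to zero, however much delay the flow tolerates. As in [1], the embedding may use knowledge of the schedules, which the relays can agree on in advance.

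### C. Related Work & Organization

The optimal one-hop matching algorithm is due to Blum, Song and Venkataraman [2]. He and Tong [3] formulated the multi-hop detection problem and found $C_1^*=\lambda\Delta/(1+\lambda\Delta)$ for Poisson traffic. The scaling $1-\gamma/(\lambda\Delta)$ was obtained in [1] for an approximation of $C_1^*$. For Poisson schedules, [4] and [5] report that the hidden fraction decays exponentially with the number of hops. This is true for $\lambda\Delta<1$ (Remark 1), but Theorem 3 shows that it cannot hold for $\lambda\Delta\ge5.36$.

The integral $J$ comes from last passage percolation. Following work on greedy lattice animals [6], [7] and on critical tails [8], Baslingker, Spivak and Virág [9], [10] proved that $J<\infty$ characterizes linear growth of planar last passage times and greedy animals. We use their upper bound as stated below. Our converse borrows the idea of inserting points from coarse to fine scales from [8], [9]. It does not follow from their lower bounds, because it requires silent periods that cover almost the whole time axis, and not merely silent periods of large total length.

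Greedy animals and paths have been used before for tandem queues with blocking [11] and for positivity of first passage time constants [12]. Minimum cuts give positive currents in a Poisson obstacle model in [13]. The Brownian optimization that defines $\kappa_n$ is of the kind studied for the parabolic Anderson model in [14].

Section II sets up the problem and Section III states the results. Section IV proves them. Sections V and VI treat examples and the ordering of traffic models, and Section VII concludes. Two lemmas are proved in the appendices.

## II. Problem Formulation

Node $k\in\{0,\dots,n\}$ transmits at the points of a renewal process $\mathcal S_k$. The processes are independent. Their common interarrival time $X$ is absolutely continuous, with $\lambda=1/\mathbb E X\in(0,\infty)$, tail $\bar F(t)=\mathbb P(X>t)$ and dispersion index $\gamma=\lambda^2\mathrm{VAR}[X]$. We write $N_k(I)$ for the number of points of $\mathcal S_k$ in $I$. A *gap* is the interval $(s,s']$ between two consecutive points.

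**Definition 1** *(Information flow).* A *chain* is a tuple $(s_0,\dots,s_n)$ with $s_k\in\mathcal S_k$ and $0\le s_k-s_{k-1}\le\Delta$. A *flow* is a family of chains, no two of which share a point. ⋄

**Definition 2** *(Embedding capacity).* Let $M_n(T)$ be the largest number of chains in a flow whose epochs all lie in $(0,T]$. Then

$$C_n^*=\lim_{T\to\infty}\frac{M_n(T)}{\lambda T},\qquad C_\infty^*=\lim_{n\to\infty}C_n^*. \tag{1}$$ ⋄

For stationary schedules, which are jointly mixing, superadditivity and Kingman's theorem give the first limit almost surely and in mean. The limit is the same for any initial delays. Indeed, a renewal process with absolutely continuous interarrivals of finite mean can be coupled with its stationary version so that the two eventually coincide [15, Ch. VII], and changing one point changes $M_n$ by at most one.

No embedding policy can use a larger fraction of the points, and optimizing over consecutive long blocks approaches this fraction. Hence $C_1^*$ is the capacity of [1]. The second limit exists because $C_n^*$ is nonincreasing in $n$.

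**Definition 3** *(Brownian constants).* For independent standard Brownian motions $B_0,\dots,B_n$, let

$$\Gamma_n(t)=\sup\Big\{\sum_{i=0}^r\big[B_{k_i}(t_{i+1})-B_{k_i}(t_i)\big]-\frac12\sum_{i=1}^r|k_i-k_{i-1}|\Big\}. \tag{2}$$

The supremum is over all *paths*, that is, over $r\ge0$, times $0=t_0\le\dots\le t_{r+1}=t$ and nodes $k_i\in\{0,\dots,n\}$. Set $\kappa_n=\lim_t\Gamma_n(t)/t$ and $\kappa_\infty=\sup_n\kappa_n$. ⋄

This limit exists almost surely and in mean by subadditivity; integrability is shown in Section IV-C. By Brownian scaling, if the $B_k$ are multiplied by $\sqrt\gamma$ and the charge $1/2$ is replaced by $p>0$, the limit becomes $\gamma\kappa_n/(2p)$.

## III. Characterization of the Embedding Capacity

We scale time so that $\lambda=1$, and put $\delta=\lambda\Delta$ and $D=\delta/2$. Shifting $\mathcal S_k$ backward by $kD$ changes $M_n(T)$ by $o(T)$ and turns the delay constraint into

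$$|s_k-s_{k-1}|\le D .$$

From now on, chains and $M_n(T)$ refer to this symmetric constraint.

### A. Optimal Embedding and Minimum Cuts

A *cut over* $(a,b]$ is a list of intervals $I_i=(a_i,b_i]$ on nodes $k_i$, $0\le i\le m$, such that

$$a_i\le b_i,\qquad a_0\le a,\qquad b_m\ge b,\qquad a_i\le b_{i-1}-D|k_i-k_{i-1}|. \tag{3}$$

Its *cost* is $\sum_iN_{k_i}(I_i)$. The following form of max-flow/min-cut duality is proved in Appendix A.

**Lemma 1.** *Every cut over $(0,T]$ costs at least $M_n(T)$. There is a cut of cost $M_n(T)$ with $a_0=0$, $b_m=T$, $|k_i-k_{i-1}|=1$ and $a_i=b_{i-1}-D$, whose intervals lie in $[0,T]$ and are disjoint whenever they are on the same node.*

The intervals of this optimal cut have total length $T+mD$. Therefore

$$T-M_n(T)=\sum_{i=0}^m\big[\,|I_i|-N_{k_i}(I_i)\big]-mD. \tag{4}$$

Let $\Psi(T)$ be the least cost of a cut over $(0,T]$ that starts and ends on node $0$. Such cuts over consecutive blocks can be concatenated. For stationary schedules this gives

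$$C_n^*\le\mathbb E\Psi(T)/T\qquad\text{for every }T>0. \tag{5}$$

### B. Renewal Schedules in Terms of an Independent Field

Fix $\ell>0$. The *cell* $(k,c)$ is the interval $[c\ell,(c+1)\ell)$ on node $k$. Attach to the cells independent renewal processes $\mathcal R_{k,c}$, each with interarrival time $X$ and a point at $0$.

Given an initial point, generate $\mathcal S_k$ as follows. Whenever $\tau$ is its first point in a cell $(k,c)$, continue with the points of $\tau+\mathcal R_{k,c}$, up to and including the first one beyond the cell. By the strong Markov property, the result is a renewal process with the required law. Almost surely no point falls on a cell boundary, unless it is placed there initially.

Every gap that starts in cell $(k,c)$ is a translate of a gap of $\mathcal R_{k,c}$ that starts in $[0,\ell)$. The cell contains at most $\nu_{k,c}$ points, where $\nu_{k,c}$ counts the points of $\mathcal R_{k,c}$ in $[0,\ell)$. For large $\ell$, the elementary renewal theorem and Wald's identity give

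$$\mathbb E\nu_{k,c}\le2\ell,\qquad \mathbb E\,\#\{\text{gaps of }\mathcal R_{k,c}\text{ starting in }[0,\ell)\text{ and longer than }x\}\le2\ell\bar F(x). \tag{6}$$

For $Y\ge0$ put $\|Y\|=J(Y)^{3/4}$. This is a constant multiple of the Lorentz norm of $L^{2,4/3}$, so it obeys the triangle inequality [16]. Directly from the definition:

- $\|\mathbf 1_E\|\le\mathbb P(E)^{1/2}$ for every event $E$;
- $\|Y\|\le2(\mathbb EY^3)^{1/3}$;
- $\|Y\|\le\sqrt a\,\|Y'\|$ if $\mathbb P(Y>t)\le a\,\mathbb P(Y'>t)$ for all $t$.

**Known result** ([10, Theorem 1 with $q=2$, and the comment following it]). *There is a universal constant $K$ with the following property. Let $\xi_v\ge0$, $v\in\mathbb Z^2$, be i.i.d. with $\|\xi\|<\infty$. The maximum of $r^{-1}\sum_{v\in\mathcal A}\xi_v$ over connected sets $\mathcal A$ of $r$ sites containing the origin converges almost surely, as $r\to\infty$, to a constant at most $K\|\xi\|$.*

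### C. Main Results

**Theorem 1** *(Extinction or universal scaling).*

*a) If $J(X)=\infty$, then $C_\infty^*=0$ for every $\Delta$.*

*b) If $J(X)<\infty$, then $\gamma<\infty$ and*

$$\lim_{\lambda\Delta\to\infty}\ \sup_{1\le n\le\infty}\big|\lambda\Delta\,(1-C_n^*)-\gamma\kappa_n\big|=0. \tag{7}$$ ◇

**Theorem 2** *(The constants).* *We have $1=\kappa_1\le\kappa_2\le\cdots$ and*

$$2\le\kappa_\infty\le\frac{2\cosh1-1}{\cosh1-1}<3.85 .$$ ◇

**Corollary 1** *(Survival criterion).* *There is a finite delay constraint under which a flow of positive rate can be embedded over arbitrarily many hops if and only if $J(X)<\infty$.* ◇

For Poisson traffic we also give a bound that is not asymptotic.

**Theorem 3** *(Poisson traffic).* *Let $\theta\in(0,1)$ satisfy $\theta+2e^{-\theta\lambda\Delta/2}<1$. Then, for all $n\le\infty$,*

$$C_n^*\ge\frac{\theta}{-\log\big(1-\theta-2e^{-\theta\lambda\Delta/2}\big)}. \tag{8}$$

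*In particular, $C_\infty^*>0$ when $\lambda\Delta\ge5.36$.* ◇

**Remark 1.** For stationary schedules, the mean number of chains starting per unit time is $\lambda(\lambda\Delta)^n$. Hence $C_n^*\le(\lambda\Delta)^n$. So when $J(X)<\infty$ there is a critical value of $\lambda\Delta$ in $[1,\infty)$, below which $C_\infty^*=0$ and above which $C_\infty^*>0$.

## IV. Proofs of Theorems 1–3 via Minimum Cuts

### A. Proof of Theorem 1a

We construct a cut that runs almost entirely through gaps and changes node rarely. Fix $D$ and $\epsilon=2^{-\beta}$, with $\beta\ge2$ an integer. Choose a power of two $\ell\ge1$ such that (6) holds and $5\,\mathbb E[X;X>\ell]\le\epsilon$. Put $q_j=\mathbb P(2^j\le X<2^{j+1})$.

**Step 1: choice of scales.** We claim that there are a finite set $\mathcal J$ of indices with $q_j>0$, and powers of two $L_j$, such that, with $h_j=\lceil4\ell/(L_jq_j)\rceil$:

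1. $2^j\ge\ell/\epsilon$ and $L_j\ge2^{j+2}$ for $j\in\mathcal J$;
2. the lengths $L_j$ of any two indices differ by a factor of at least $1/\epsilon$;
3. $\sum_{\mathcal J}2^j/L_j\ge2\beta$;
4. $\sum_{\mathcal J}(h_j/L_j)^2\le(\epsilon/4D)^2$.

The part of $J(X)$ over $[2^j,2^{j+1})$ is at most $2^{4(j+1)/3}\sum_{i\ge j}q_i^{2/3}$. Summing over $j\ge0$ shows that $\sum_{i\ge0}(4^iq_i)^{2/3}=\infty$. Hence the numbers $w_j=\min\{1,(4^jq_j)^{2/3}\}$ have infinite sum.

Given $s\in(0,1/4]$ and $j_0\ge0$, choose $j_1$ with $8\beta^2\le s\sum_{j=j_0}^{j_1}w_j\le8\beta^2+1$. For each $j$ in this range with $w_j>0$, let $L_j$ be the power of two such that $sw_j/2<2^j/L_j\le sw_j$. Since $4^jq_j\ge w_j^{3/2}$,

$$\frac{h_j}{L_j}\le4\ell\,\frac{(2^j/L_j)^2}{4^jq_j}+\frac1{L_j}\le4\ell s^2w_j^{1/2}+2^{-j-2}.$$

Therefore $\sum(h_j/L_j)^2\le32\ell^2s^3(8\beta^2+1)+4^{-j_0}$. Properties 1 and 4 follow for small $s$ and large $j_0$.

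At this stage $\sum2^j/L_j\ge4\beta^2$. Among indices with the same $L_j$, keep only the largest; this retains at least half of the sum. Then keep the residue class of $\log_2L_j$ modulo $\beta$ that contributes most. This gives properties 2 and 3. By property 1 and Markov's inequality, we also have $\sum_{\mathcal J}q_j\le1/2$.

**Step 2: selection of gaps.** Let $T=\max_{\mathcal J}L_j$ and $n=3\sum_{\mathcal J}h_j$. Generate stationary schedules from time $-T$ onward as in Section III-B. Let $X_{k,c}$ be the length of the first gap of $\mathcal R_{k,c}$.

We build a function $f$ on $[0,T]$, initially zero, and a family of *marked* closed intervals. Treat the levels $j\in\mathcal J$ in order of decreasing $L_j$. At level $j$, divide $[0,T)$ into blocks $Q=[t_Q,t_Q+L_j)$. Call a block *free* if it meets no interval marked at an earlier level.

In each free block, inspect in a fixed order the cells $(k,c)$ with

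$$t_Q+L_j/4\le c\ell<t_Q+L_j/2,\qquad f(c\ell)\le k<f(c\ell)+h_j,$$

asking only whether $2^j\le X_{k,c}<2^{j+1}$. There are at least $1/q_j$ such cells. At the first success, stop and do the following:

- *select* the cell and reveal $X_{k,c}$;
- mark the interval $[c\ell,c\ell+X_{k,c}]$, which lies in $Q$ by property 1;
- add to $f$ the multiple of the tent function $\mathrm{dist}(\cdot,\mathbb R\setminus Q)$ that makes $f(c\ell)=k$.

The added tent is nonnegative, with slope at most $4h_j/L_j$ and height at most $2h_j$. So only nodes in $\{0,\dots,n\}$ are inspected. The marked intervals are disjoint, and later tents do not change $f$ on them.

The derivatives of the tents are multiples of distinct Haar functions, so they are orthogonal. By Cauchy–Schwarz and property 4,

$$\int_0^T|f'|\le4T\Big(\sum_{\mathcal J}(h_j/L_j)^2\Big)^{1/2}\le\frac{\epsilon T}D. \tag{9}$$

Each question concerns a single cell. Given the record of answers at any stage, the $\mathcal R_{k,c}$ and the initial delays therefore remain independent. An unselected cell is conditioned only on $X_{k,c}$ avoiding some of the dyadic classes, an event of probability at least $1/2$. For such a cell, expectations of nonnegative quantities are at most doubled. A question at level $j$ succeeds with conditional probability at least $q_j$.

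Let $U$ and $U'$ be the unmarked lengths in $[0,T]$ before and after level $j$. By property 2, at most $2\epsilon T/L_j$ intervals were marked earlier. A block that is not free either lies inside one of them or contains one of their endpoints. So the free blocks have total length at least $U-4\epsilon T$.

Each free block yields, with probability at least $1-e^{-1}>1/2$, a marked interval of length at least $2^j$. Thus

$$\mathbb E[U'-4\epsilon T\mid\text{earlier levels}]\le\big(1-2^{j-1}/L_j\big)(U-4\epsilon T).$$

By property 3, the final unmarked length $U_*$ satisfies

$$\mathbb EU_*\le4\epsilon T+e^{-\beta}T\le5\epsilon T. \tag{10}$$

**Step 3: the cut and its cost.** List the marked intervals from left to right as $[y_r,z_r]$, $1\le r\le R$, and let $k_r$ be the nodes of their cells. Property 1 gives $\ell R\le\epsilon T$ and $\ell\le\epsilon T$. Put $k_0=k_{R+1}=0$, $z_0=0$ and $y_{R+1}=z_{R+1}=T$.

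Start with the empty interval at time $0$ on node $0$. For $1\le r\le R+1$, take the interval $(z_{r-1}-D|k_r-k_{r-1}|,\,z_r]$ on node $k_r$. This is a cut over $(0,T]$ that starts and ends on node $0$, and it is determined by the record. Since $f(y_r)=k_r$ and $f(0)=f(T)=0$, inequality (9) gives $D\sum|k_r-k_{r-1}|\le\epsilon T$. In particular, the cut lies in $(-T,T]$.

Condition on the complete record. A selected cell has $\nu_{k,c}=1$, and every other cell has conditional mean of $\nu_{k,c}$ at most $4\ell$. The cells meeting an interval of length $x$ thus have total conditional mean at most $4x+8\ell$.

The $R+1$ parts of the cut that precede the times $y_r$ have total length at most $U_*+\epsilon T$. By (10), their expected cost is at most

$$4(5\epsilon T+\epsilon T)+16\epsilon T=40\epsilon T.$$

Now consider the marked interval of a selected cell $(k,c)$. If this cell contains a point of $\mathcal S_k$, the next point comes $X_{k,c}$ later, so the marked interval costs one. Otherwise, at least one of the following occurs:

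- the first point of $\mathcal S_k$ after $-T$ is later than $c\ell$;
- for some $r\ge1$, $\mathcal R_{k,c-r}$ has a gap that starts in $[0,\ell)$ and is longer than $r\ell$.

Call their union $E$. A selected cell $(k,c-r)$ cannot cause the second event: its only gap starting in $[0,\ell)$ is its first, and marked intervals are disjoint. By (6), the conditional probability of $E$ is at most

$$\int_\ell^\infty\bar F(t)\,dt+4\ell\sum_{r\ge1}\bar F(r\ell)\le5\,\mathbb E[X;X>\ell]\le\epsilon .$$

Moreover, $E$ is conditionally independent of the $\nu_{k,c'}$ with $c'\ge c$. The conditional mean cost of this marked interval is therefore at most $1+\epsilon(4X_{k,c}+8\ell)$. The sum over all marked intervals is at most $R+4\epsilon T+8\epsilon\ell R\le7\epsilon T$.

By (5), $C_\infty^*\le C_n^*\le47\epsilon$. Since $\epsilon$ is arbitrarily small, the claim follows. •

### B. Proof of Theorem 1b

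Monotonicity of $\bar F$ gives $t^{4/3}\bar F(t)^{2/3}\le\frac43J(X)$. So $t\bar F(t)$ is at most a constant times the integrand of $J(X)$, and $\gamma<\infty$. We use the finiteness of $\kappa_\infty$, which is proved independently in Section IV-C.

**Step 1: one cell.** Fix $\epsilon\in(0,1/21)$ and $\eta\in(0,1]$, and take cells of length $\ell=\eta D^2$. By dominated convergence, $\rho(x):=\|X\mathbf 1_{X>x}\|\to0$ as $x\to\infty$. The threshold $u=\max\{\sqrt D,\,D\rho(\sqrt D)^{1/2}\}$ satisfies

$$u/D\to0,\qquad D\rho(u)/u\to0\qquad(D\to\infty). \tag{11}$$

We take $D$ so large that $u\le\epsilon D$, $D\le\ell$, and (6) holds.

Call a gap *long* if it is longer than $u$. For a point process and an interval $I$, let $d(I)$ be the length of the part of $I$ outside long gaps, minus the number of points in $I$. This quantity is additive over disjoint intervals.

For a cell process $\mathcal R$ with gap lengths $X_1,X_2,\dots$, define three variables:

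- $Y$ is the sum of $(X_i+D)/D$ over the long gaps starting in $[0,\ell)$.
- $G$ is the largest number of disjoint runs of consecutive gaps, all starting in $[0,\ell)$, such that $\sum(X_i\mathbf 1_{X_i\le u}-1)\ge\epsilon D$ over each run.
- $Z=D^{-1}\big(u+\sup_{\ell-u\le t\le\ell}d((0,t])\big)$.

The next lemma is proved in Appendix B.

**Lemma 2.**

*a) Disjoint intervals $I_1,\dots,I_r$ in one cell of a schedule satisfy $\sum_id(I_i)\le\epsilon D(3r+2G)$.*

*b) If a cell has a point within distance $u$ of its left end, then $d(\text{cell})\le DZ$.*

*c) One can couple $\mathcal R$ with a centered Gaussian variable $g$ of variance $\gamma\eta$ so that*

$$\xi=2Y+G+(Z-g)^++(|g|-\epsilon)^+$$

*satisfies $\limsup_{D\to\infty}\|\xi\|=o(\eta)$ as $\eta\to0$.*

Choose $\eta$, and then $D_0$, so that $K\|\xi\|<\epsilon\eta$ for all $D\ge D_0$. *Neither choice depends on $n$.*

**Step 2: the cells visited by the optimal cut.** Fix $D\ge D_0$ and a finite $n$. Attach independent copies of $(\mathcal R,g)$ to all sites of $\mathbb Z^2$, and generate the schedules with an initial point at time $0$. Take the cut of Lemma 1 with $T=H\ell$, where $H$ is an integer.

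The closures of its intervals meet at most $(T+mD)/\ell+2(m+1)\le H+3m+2$ cells. The same bound holds for the number of *pieces* obtained by splitting the intervals at multiples of $\ell$.

Since $D\le\ell$, adding one cell for each change of node makes this set of cells connected. Also add every cell that meets the closure of a long gap met by the cut. Call the resulting connected set $\mathcal A$, and put $\Sigma=\sum_{\mathcal A}Y$.

Each long gap met by the cut starts in a cell of $\mathcal A$. If its length is $x$, it adds at most $x/\ell+1\le(x+D)/D$ cells. Hence

$$H\le|\mathcal A|\le H+4m+2+\Sigma .$$

The set $\mathcal A$ contains one of the $n+1$ sites $(k,0)$. By the known result of Section III-B, almost surely for all large $H$ we have $\sum_{\mathcal A}\xi\le\epsilon\eta|\mathcal A|$. In particular $2\Sigma\le|\mathcal A|$, so $|\mathcal A|\le2(H+4m+2)$ and

$$\sum_{\mathcal A}\xi\le2\epsilon\eta H+8\epsilon m+4\epsilon. \tag{12}$$

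**Step 3: comparison with a Brownian path.** For $0\le c<H$, let $i(c)$ be the first index with $b_i>c\ell$, and put $x_c=k_{i(c)}$. Then $a_{i(c)}\le c\ell$. Since $i(c)$ is nondecreasing, $\sum_c|x_c-x_{c-1}|\le m$.

Call $c$ *regular* if $b_{i(c)}\ge(c+1)\ell$ and $\mathcal S_{x_c}$ has a point in $[c\ell,c\ell+u]$. The first condition fails for at most $m$ values of $c$, because these values have distinct indices $i(c)<m$. If the second fails, then $c\ell$ lies inside a long gap met by the cut. This happens for at most $\Sigma$ values of $c$. So at most $m+\Sigma$ values are irregular.

We bound the sum in (4), divided by $D$, in three parts.

- Intervals on the same node are disjoint. So the lengths of their intersections with long gaps contribute at most $\Sigma$. What remains is the sum of $d/D$ over the pieces.
- Each regular $c$ supplies the full cell $(x_c,c)$ as a piece. By Lemma 2b, these pieces contribute at most
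$$\sum_{c\text{ regular}}Z_{x_c,c}\le\sum_{c<H}g_{x_c,c}+\epsilon(m+\Sigma)+\sum_{\mathcal A}\big[(Z-g)^++(|g|-\epsilon)^+\big].$$
- There are at most $4m+2+\Sigma$ other pieces. By Lemma 2a, they contribute at most $3\epsilon(4m+2+\Sigma)+2\epsilon\sum_{\mathcal A}G$.

Adding these bounds and using (4) and (12),

$$\frac{T-M_n(T)}D\le\sum_{c<H}g_{x_c,c}-(1-21\epsilon)\,m+2\epsilon\eta H+10\epsilon .$$

The $g_{k,c}$ can be realized as the increments of independent Brownian motions $\sqrt\gamma B_k$ over $[c\eta,(c+1)\eta]$. The first two terms on the right are then at most the supremum (2) over time $\eta H$, with variance $\gamma$ and charge $p=1-21\epsilon$. Divide by $\eta H=T/D^2$ and let $H\to\infty$. Since $\delta=2D$,

$$\delta(1-C_n^*)\le\frac{\gamma\kappa_n}{1-21\epsilon}+4\epsilon\qquad\text{for all }n\text{ and all }D\ge D_0. \tag{13}$$

The case $n=\infty$ follows by taking the limit in $n$.

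**Step 4: the reverse inequality.** Fix finite $n$, $t$ and $m$, and take stationary schedules. Define $W_k$ by $W_k(0)=0$ and

$$W_k(s')-W_k(s)=D(s'-s)-N_k\big((D^2s,D^2s']\big)/D\qquad(s<s').$$

By the functional central limit theorem for renewal processes [17], $(W_k)$ converges in law, locally uniformly, to $(\sqrt\gamma B_k)$.

A path in (2) with $r\le m$ and $k_0=k_r=0$ defines a cut over $(0,D^2t]$, with $a_0=0$, $b_i=D^2t_{i+1}$ and $a_i=D^2t_i-D|k_i-k_{i-1}|$. Hence $\Phi_D:=(D^2t-\Psi(D^2t))/D$ satisfies

$$\Phi_D\ge\sup\Big\{\sum_i\big[W_{k_i}(t_{i+1})-W_{k_i}(t_i)\big]-\sum_i|k_i-k_{i-1}|\Big\}-e_D ,$$

where the supremum is over these paths. For $D\ge n$, the error $e_D$ is at most $m$ times the largest oscillation of a $W_k$ on a subinterval of $[-1,t]$ of length $n/D$. It tends to zero in probability.

The cut that stays on node $0$ shows that $\Phi_D-W_0(t)\ge0$, and $\mathbb EW_0(t)=0$. By Fatou's lemma, $\liminf_D\mathbb E\Phi_D$ is at least the mean of the same supremum with $\sqrt\gamma B_k$ in place of $W_k$.

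By (5), $D(1-C_n^*)\ge\mathbb E\Phi_D/t$. Let $m\to\infty$ and then $t\to\infty$, noting that the restriction $k_0=k_r=0$ costs at most $2n$. We obtain

$$\liminf_{\delta\to\infty}\delta(1-C_n^*)\ge\gamma\kappa_n. \tag{14}$$

Finally, choose $n_0$ with $\kappa_\infty-\kappa_{n_0}\le\epsilon$. Apply (14) to each $n\le n_0$, and use $C_n^*\le C_{n_0}^*$ for $n>n_0$. Together with (13) and $\kappa_\infty<\infty$, this proves (7). •

### C. Proof of Theorem 2

Monotonicity of $\kappa_n$ is immediate from (2).

**Upper bound.** Place $n+2$ independent Brownian motions on a cycle. Let $V_k(t)$ be the supremum (2) over nearest-neighbor paths on this cycle that end at $k$, each step being charged $1/2$. Then $\Gamma_n(t)\le\max_kV_k(t)$ and $V_k\ge V_{k\pm1}-1/2$.

Suppose all the Brownian motions oscillate by at most $\omega\le1/2$ on a time interval. A path with $r$ steps gains at most $(r+1)\omega-r/2$ there, so each $V_k$ changes by at most $(n+2)\omega$. Thus $V_k$ is finite and continuous.

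Decomposing a path at its last step gives

$$V_k(t)-B_k(t)=\max\Big\{0,\ \sup_{s\le t}\big[\max_\pm V_{k\pm1}(s)-\tfrac12-B_k(s)\big]\Big\}.$$

So $V_k-B_k$ is nondecreasing, and it increases only when a neighbor exceeds $V_k$ by exactly $1/2$.

Put $a=1/\cosh1$ and

$$P=\sum_ke^{4V_k},\qquad P'=\sum_ke^{2V_k+2V_{k+1}},\qquad \Phi=P-aP'.$$

By Cauchy–Schwarz, $P'\le P$. When $V_k-B_k$ increases, one neighbor equals $V_k+1/2$ and the other is at least $V_k-1/2$. At those times

$$\frac{\partial\Phi}{\partial V_k}=4e^{4V_k}\Big[1-\frac a2\big(e^{2(V_{k+1}-V_k)}+e^{2(V_{k-1}-V_k)}\big)\Big]\le0 .$$

The second-order term in Itô's formula is $8P-4aP'$. With $\mu=(8-4a)/(1-a)$,

$$\mu\Phi-(8P-4aP')=\frac{4a}{1-a}(P-P')\ge0 .$$

Hence $e^{-\mu t}\Phi(t)$ is a nonnegative local supermartingale. Since $\Phi\ge(1-a)P$, with equality at time $0$, we get $\mathbb Ee^{4\Gamma_n(t)}\le(n+2)e^{\mu t}$. Jensen's inequality gives $\kappa_n\le\mu/4=(2-a)/(1-a)$, which is the stated bound.

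**Lower bound.** Let $\Lambda_n$ be the maximum of $\sum_{k=0}^n[B_k(t_{k+1})-B_k(t_k)]$ over $0=t_0\le\dots\le t_{n+1}=1$. It has the law of the largest eigenvalue of an $(n+1)\times(n+1)$ GUE matrix [18], so $\mathbb E\Lambda_n/\sqrt n\to2$.

Consider paths that sweep alternately from node $0$ to node $n$ and back, spending time $n/4$ on each sweep. An optimized sweep gains $\frac12\sqrt n\,\mathbb E\Lambda_n-n/2$ on average. Therefore $\kappa_n\ge2\mathbb E\Lambda_n/\sqrt n-2$, which tends to $2$.

Finally, $\kappa_1=1$ follows by applying (7) to the Poisson formula $C_1^*=\delta/(1+\delta)$ of [3]. •

### D. Proof of Theorem 3

Take Poisson schedules on the whole real line. A *word* is a list $(k_i,c_i)$, $0\le i\le m$, with $|k_i-k_{i-1}|=1$ and integers $c_i\ge0$. Given a word, set $\hat a_0=0$. Let $\hat b_i$ be the $(c_i+1)$th point of $\mathcal S_{k_i}$ after $\hat a_i$, and put $\hat a_{i+1}=\hat b_i-D$.

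The nodes and interval costs of the cut in Lemma 1 form a word. By induction $\hat b_i>b_i$, so this word satisfies $\sum c_i\le M_n(T)$ and $\hat b_m>T$.

A shortest word with these two properties is *fresh*, meaning that $\hat a_{i'}\ge\hat b_i$ whenever $i<i'$ and $k_i=k_{i'}$. Otherwise, the entries $i,\dots,i'$ could be replaced by the single entry $(k_i,c_i+c_{i'})$. Its endpoint is at least $\hat b_{i'}$, so the shorter word would have both properties.

Fix a word and reveal its entries in order. As long as it remains fresh, each entry examines an unexplored half-line. Then $\hat b_i-\hat a_i$ is conditionally a sum of $c_i+1$ independent unit exponentials. Thus

$$\mathbb E\big[e^{\theta\hat b_m};\text{ fresh}\big]\le e^{-\theta mD}\prod_{i=0}^m(1-\theta)^{-c_i-1}.$$

Let $0<z<1-\theta-2e^{-\theta D}$ and $r>0$. Weight each word by $z^{\sum c_i}$ and sum over words:

$$\mathbb P\big(M_n(T)\le rT\big)\le(n+1)\,z^{-rT}e^{-\theta T}\sum_{m\ge0}\frac{(2e^{-\theta D})^m}{(1-\theta-z)^{m+1}}.$$

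The series converges, so the right side tends to zero as $T\to\infty$ whenever $r\log(1/z)<\theta$. Letting $z$ increase to its upper limit proves (8).

For $\theta=1-2/\delta$, the hypothesis reads $\delta e^{1-\delta/2}<1$. This holds for $\delta\ge5.36$. •

## V. Examples

- *Poisson traffic.* The critical value of $\lambda\Delta$ lies in $[1,5.36]$. At $\lambda\Delta=10$, taking $\theta=0.6$ in (8) gives $C_n^*>0.49$ for every $n$.
- *Gamma, Weibull, lognormal and uniform interarrivals.* All have $J(X)<\infty$, so (7) applies. For example, a Gamma law of shape $\alpha$ has $1-C_\infty^*\sim\kappa_\infty/(\alpha\lambda\Delta)$.
- *Pareto interarrivals.* If $\bar F(t)\sim ct^{-b}$ with $b>1$, flows survive for large $\Delta$ exactly when $b>2$. In particular, the case $b=1.5$ simulated in [1] has $C_\infty^*=0$ for every $\Delta$.
- *Borderline tails.* If $\bar F(t)\sim ct^{-2}(\log t)^{-\alpha}$, the variance is finite for $\alpha>1$, but flows survive only for $\alpha>3/2$.

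## VI. Ordering of Embedding Capacities

Theorem 1 compares traffic models for all route lengths at once.

**Corollary 2.** *Let $X_1$ and $X_2$ have the same mean, with $J(X_1)<\infty$.*

*a) If $J(X_2)<\infty$ and $\gamma_1<\gamma_2$, there is $\Delta_0$ such that $C_n^*(X_1)>C_n^*(X_2)$ for all $\Delta\ge\Delta_0$ and all $n\le\infty$.*

*b) If $J(X_2)=\infty$, then for every sufficiently large $\Delta$ the same inequality holds for all large $n$, whatever the dispersion indices.* ◇

*Proof.* Part a) follows from (7) and $\kappa_n\ge1$. For part b), Theorem 1 gives $C_\infty^*(X_1)>0=C_\infty^*(X_2)$. •

Part b) can reverse the ranking by dispersion. Mix a nearly constant interarrival time with a small amount of a law whose tail is of order $t^{-2}(\log t)^{-5/4}$. The mixture has an arbitrarily small dispersion index. Yet for each $\lambda\Delta\ge5.36$ it is worse than Poisson traffic on all sufficiently long routes.

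## VII. Conclusion

One integral of the interarrival tail decides whether renewal cover traffic can hide a flow over arbitrarily many hops. When the integral diverges, silent periods of many different lengths join into a nearly empty cut. When it converges, the large-delay capacity depends on the traffic only through its rate and dispersion index, uniformly in the number of hops.

The exact values of $\kappa_\infty$ and of the critical Poisson delay remain open. So does the capacity of long routes whose relays know only the schedules of nearby nodes.

## Appendix A: Proof of Lemma 1

Suppose a chain with all epochs in $(0,T]$ avoids every interval of a cut over $(0,T]$. Then $s_{k_0}>a_0$, and hence $s_{k_0}>b_0$. If $s_{k_{i-1}}>b_{i-1}$, then the delay constraint and (3) give $s_{k_i}>a_i$, and hence $s_{k_i}>b_i$. So $s_{k_m}>T$, a contradiction. Since the chains of a flow are disjoint, the cut costs at least $M_n(T)$.

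For the converse, consider only cuts with $|k_i-k_{i-1}|=1$. Let $A_k(t)$ be the least cost of such a cut with $a_0\le0$, $b_m\ge t$ and last node $k$. This integer-valued function is nondecreasing and vanishes for $t\le0$. Extending the last interval, or appending an empty one, gives

$$A_k(t')\le A_k(t)+N_k((t,t'])\quad(t<t'),\qquad A_{k\pm1}(t-D)\le A_k(t).$$

By the first inequality, $A_k$ is right-continuous and increases only by unit jumps at points of $\mathcal S_k$. For $1\le j\le\min_kA_k(T)$, let $s_k^j\in(0,T]$ be the time of its $j$th jump. The second inequality gives $A_k(s^j_{k\pm1}+D)\ge j$, that is, $s_k^j\le s_{k\pm1}^j+D$. The tuples $(s_0^j,\dots,s_n^j)$ are therefore disjoint chains. Thus $\min_kA_k(T)=M_n(T)$.

Among these cuts of cost $M_n(T)$, choose one with the least $m$. For $i=0,1,\dots$ in turn, raise $a_i$ to its largest permitted value and replace $b_i$ by $\max\{a_i,b_i\}$. This does not increase the cost, and it gives $a_0=0$ and $a_i=b_{i-1}-D$.

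Minimality of $m$ forces $a_i>0$ for $i\ge1$ and $b_i<T$ for $i<m$, since otherwise an initial or final part of the list could be dropped. We may then lower $b_m$ to $T$.

Finally, suppose that $i<i'$, $k_i=k_{i'}$ and $a_{i'}\le b_i$. The entries $i,\dots,i'$ could be replaced by the single interval $(a_i,\max\{a_i,b_{i'}\}]$, which is contained in $I_i\cup I_{i'}$. This contradicts minimality, so intervals on the same node are disjoint. •

## Appendix B: Proof of Lemma 2

*a)* A gap of length $X_i$ wholly contained in an interval $I$ contributes $X_i\mathbf 1_{X_i\le u}-1$ to $d(I)$. The rest of $I$ lies in at most two gaps and contributes at most $2u\le2\epsilon D$.

Each complete gap contributes less than $\epsilon D$. Scanning from the left, we can therefore split the complete gaps into $G_I$ runs with sums in $[\epsilon D,2\epsilon D)$, and a remainder with sum below $\epsilon D$. So $d(I)\le\epsilon D(3+2G_I)$. For disjoint intervals in one cell, $\sum G_I\le G$. The same argument applied to $\mathcal R$ itself gives $Z\le1+G$.

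*b)* Let the first point be at distance $v\le u$ from the left end of the cell. The part up to this point contributes at most $u$. The remaining part contributes $d((0,\ell-v])$, computed for $\mathcal R$.

*c)* We treat the four terms of $\xi$ in turn.

Let $q$ be the probability that some long gap starts in $[0,\ell)$. We have $u\bar F(u)^{1/2}\le2\rho(u)$, so (6) and (11) give $q\le2\eta D^2\bar F(u)\to0$. Let $Y_r$ be the length of the $r$th long gap starting in $[0,\ell)$, or zero if there is none. Restarting the process after each long gap gives

$$\mathbb P(Y_r>t)\le q^{r-1}\,2\ell\,\bar F(\max\{t,u\}).$$

Since $Y\le D^{-1}(1+D/u)\sum_rY_r$, the triangle inequality and (11) yield

$$\|Y\|\le\frac{\sqrt{2\eta}\,(1+D/u)\,\rho(u)}{1-\sqrt q}\to0 .$$

Next let $p_D=\mathbb P(G\ge1)$. Restarting at the end of the qualifying run that finishes first gives $\mathbb P(G\ge r)\le p_D^r$. Hence $\|G\|\le\sum_{r\ge1}p_D^{r/2}$.

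With probability tending to one, at most $2\ell$ gaps start in $[0,\ell)$. Also $X_i\mathbf 1_{X_i\le u}-1\le X_i-1$. Donsker's theorem therefore gives

$$\limsup_{D\to\infty}p_D\le\mathbb P\Big(\sup_{s\le2\eta}|\sqrt\gamma B_0(s)|\ge\epsilon/2\Big)\le2e^{-\epsilon^2/(16\gamma\eta)}.$$

So $\limsup_D\|G\|=o(\eta)$. For small fixed $\eta$, the fourth moment of $G$ also stays bounded as $D\to\infty$.

Outside an event of probability $q\to0$, $d((0,t])$ equals $t$ minus the number of points in $(0,t]$, for all $t\le\ell$. By the functional central limit theorem and $u=o(D)$, $Z$ converges in law to a centered Gaussian of variance $\gamma\eta$. A quantile coupling makes $Z-g\to0$ in probability. Since $(Z-g)^+\le1+G+|g|$ has bounded fourth moment, it tends to zero in $L^3$, and hence in $\|\cdot\|$.

Finally, the Gaussian tail bound gives $\|(|g|-\epsilon)^+\|=o(\eta)$. The triangle inequality completes the proof. •
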